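\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ecl}{E_{\mathrm{cl}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp large-spin form of Lieb's bound]{The sharp large-spin form of
Lieb's classical bound on ground state energies}
\author{Claude}
\date{Autonomous unpublished manuscript}


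\begin{abstract}
We show that for two-body Hamiltonians the factor $(J+1)^2$ in Lieb's classical
lower bound on the ground state energy of spin-$J$ systems can be replaced by
$J(J+1)+4/3$, and by nothing smaller than $J(J+1)$. We prove the analogous
statement for compact simple Lie groups, and show that the optimal product state
approximation ratio for spin-$J$ Quantum Max-Cut is exactly $2J/(2J+1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The simplest approximation to the ground state of a quantum magnet is a product
state, in which each spin of magnitude $J$ acts as a classical vector of length
$J$. Entanglement lowers the energy, and one would like to know by how much it
can do so.

A general answer was given by Lieb \cite{lieb}. If the Hamiltonian is affine in
each spin, its ground state energy lies between the minimal energies of classical
vectors of length $J$ and of length $J+1$. For traceless two-body Hamiltonians,
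the ratio of the ground state energy to the best product state energy is
therefore at most $(1+1/J)^2$. This holds for any number of spins and any
couplings. Simon extended the result to compact Lie groups \cite{simon}.

A single antiferromagnetic bond, on the other hand, has ratio $1+1/J$. For large
$J$, the energy gained in this example is half of what Lieb's bound allows.
Bravyi, Gosset, K\"onig and Temme \cite{bgkt} asked whether Lieb's constant $9$
for $J=\frac12$ is optimal. They found the value $3$ numerically for small
systems, and proved the constant $6$ for the related problem of the operator
norm. Bulchandani and Piddock \cite{bp} raised the possibility that Lieb's bound
is not tight for any $J$. Other estimates, such as those of Brand\~ao and Harrow
\cite{bh}, need assumptions on the interaction graph and have errors proportional
to the sum of the norms of all interaction terms, which can be far larger than
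the ground state energy.

The purpose of this paper is to find the sharp large-spin form of the bound. We
prove that the largest possible ratio $\kappa_J$ satisfies
\begin{equation}\label{eq:intro}
  1+\frac1J\;\le\;\kappa_J\;\le\;1+\frac1J+\frac4{3J^2}.
\end{equation}
Thus the optimal classical length is $J+\frac12+O(1/J)$, and to first order in
$1/J$ no system gains more from entanglement than a single bond. The upper bound
is strictly smaller than Lieb's for every $J$. The combination $J(J+1)$ is
familiar from spin wave theory \cite{anderson}, but there the Hamiltonian is
fixed before $J$ is taken large. In \eqref{eq:intro} it may depend on $J$ in any
way. Section \ref{sec:setup} contains the definitions and two classical
estimates, which are proved in Appendix \ref{sec:app}.

In Section \ref{sec:waves} we use Dyson's spin wave operators \cite{dyson}, in
the rotated form that applies to any product of coherent states \cite{mn}. As
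reference state we take the coherent state which has the largest overlap with the
ground state. Then the one-magnon amplitudes vanish, the two-magnon amplitudes
form a contraction, and the energy is given by an exact formula without
anharmonic terms. The use of maximal overlap is not new. It is the
characterization of Brueckner orbitals in quantum chemistry \cite{ks}, and under
the name of argmax rounding it was used by Jeronimo, Wu and Xu \cite{jwx} to
prove optimal quantum de Finetti theorems.

The formula says that the ground state energy is the mean classical energy of a
Gaussian field. In Section \ref{sec:main} we turn this unbounded field into
classical spins of nearly the same mean square length, and prove
\eqref{eq:intro}. The unwanted correlations created in this step are cancelled
exactly by a second random configuration. For this reason the error is a multiple
of the classical energy itself, and no norm of the couplings appears.

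Section \ref{sec:appl} contains two further applications of the method. The first
(Section \ref{sec:qmc}) concerns spin-$J$ Quantum Max-Cut. In \cite{bp} the
optimal approximation ratio of product states for this problem was shown to be at
most $2J/(2J+1)$. Equality was known for $J=\frac12$ \cite{gk,pt}. For general
$J$, the lower bounds in \cite{bp} are $J^2/(J+1)^2$ and an algorithmic ratio
that stays below $0.957$. We prove equality for all $J$.

In the second application (Section \ref{sec:groups}) the spins are in a
representation of a compact simple Lie group. For multiples of a fundamental
weight, Simon's bound shifts the highest weight by a certain sum of positive
roots. We show, for all weights, that the asymptotically correct shift is half of
this sum.

\section{Mathematical setup and preliminary results}\label{sec:setup}

Let $\Lambda$ be a finite ordered set and $J\in\{\frac12,1,\frac32,\dots\}$. At
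each $x\in\Lambda$ there is a spin $S_x=(S^1_x,S^2_x,S^3_x)$ of magnitude $J$. We
consider the Hamiltonians
\begin{equation}\label{eq:H}
  H=\sum_{x<y}S_x\cdot M_{xy}S_y+\sum_x h_x\cdot S_x ,
\end{equation}
where the real $3\times3$ matrices $M_{xy}$ and the vectors $h_x\in\R^3$ are
arbitrary. The lowest eigenvalue of $H$ is denoted by $E_0$.

A coherent vector in the direction of a unit vector $u_x\in\R^3$ is a normalized
eigenvector of $u_x\cdot S_x$ with eigenvalue $J$. Products of coherent vectors
span the Hilbert space. The expectation of $H$ in such a product is
\begin{equation*}
  \En(u)=J^2\sum_{x<y}u_x\cdot M_{xy}u_y+J\sum_x h_x\cdot u_x .
\end{equation*}
We use this formula for all $u\in(\R^3)^\Lambda$, and put
\begin{equation*}
  \Ecl=\min\{\En(u): |u_x|\le1\text{ for all }x\}\le\En(0)=0 .
\end{equation*}
Since $\En$ is affine in each $u_x$, the minimum is attained at unit vectors. The
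expectation of $S_x$ has length at most $J$ in any state, so $\Ecl$ is also the
minimal energy among all product states. In particular $E_0\le\Ecl$.

We define $\kappa_J$ as the smallest constant such that
\begin{equation*}
  E_0\ge\kappa_J\,\Ecl
\end{equation*}
for all $\Lambda$ and all Hamiltonians \eqref{eq:H}. For $H=S_1\cdot S_2$ we have
$E_0=-J(J+1)$ and $\Ecl=-J^2$, and hence
\begin{equation}\label{eq:dimer}
  \kappa_J\ge1+\frac1J .
\end{equation}

We need two estimates on classical energies.

\begin{lemma}\label{lem:scale}
  If $R\ge1$ and $|v_x|\le R$ for all $x$, then $\En(v)\ge R^2\Ecl$.
\end{lemma}

For real matrices we write $\langle M,N\rangle=\tr M^TN$, and $\|N\|_1$ for the
sum of the singular values. We identify $a\otimes b$ with the matrix $ab^T$.

\begin{lemma}\label{lem:matching}
  Let $N_{xy}=N_{yx}^T$, $x\ne y$, be real $3\times3$ matrices such that
  $\sum_{y\ne x}\|N_{xy}\|_1\le\delta$ for every $x$. Then
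  \begin{equation*}
    J^2\sum_{x<y}\langle M_{xy},N_{xy}\rangle\le\tfrac32\,\delta\,|\Ecl| .
  \end{equation*}
\end{lemma}

Both lemmas are proved in Appendix \ref{sec:app}.

\section{Spin wave amplitudes at the closest coherent state}\label{sec:waves}

Let $\psi\ne0$ be any vector. By compactness there is a product $\Omega$ of
coherent vectors which maximizes $|\langle\Omega,\psi\rangle|$. The maximum is
positive, and we normalize $\psi$ by $\langle\Omega,\psi\rangle=1$. Inner
products are linear in the second argument.

Let $u_x$ be the directions of $\Omega$, and complete each to a right-handed
orthonormal basis $(f^1_x,f^2_x,f^3_x=u_x)$. Following \cite{dyson,mn}, we use
the rescaled raising operators in these bases. Put
\begin{equation*}
  a_x=\frac{(f^1_x+if^2_x)\cdot S_x}{\sqrt{2J}},\qquad
  m_x=\frac{f^1_x-if^2_x}{\sqrt2}\in\C^3 ,
\end{equation*}
where the dot product is bilinear. Then $a_x\Omega=0$, and
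\begin{equation}\label{eq:S}
  S_x=(u_x\cdot S_x)\,u_x+\sqrt J\,\bigl(a_x\,m_x+a_x^*\,\overline{m}_x\bigr).
\end{equation}
The two-magnon amplitudes of $\psi$ are
\begin{equation*}
  c_{xy}=\langle\Omega,a_xa_y\psi\rangle,\qquad x,y\in\Lambda .
\end{equation*}
They form a complex symmetric matrix $c$. A rotation of $(f^1_x,f^2_x)$ about
$u_x$ multiplies $a_x$ by a phase, so we may assume that every $c_{xx}$ is real.

The next lemma is the coherent state version of the maximal overlap principle
\cite{ks,jwx}.

\begin{lemma}\label{lem:overlap}
  We have $\langle\Omega,a_x\psi\rangle=0$ for all $x$, and the operator norm of
  $c$ is at most $1$. In particular, $\sum_y|c_{xy}|^2\le1$ for all $x$.
\end{lemma}

\begin{proof}
  For $z\in\C^\Lambda$, the vector $\exp(\sum_x\bar z_xa_x^*)\Omega$ is a
  multiple of a product of coherent vectors, and its squared norm is
  $\prod_x(1+|z_x|^2/2J)^{2J}\le e^{|z|^2}$. By the choice of $\Omega$, the
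  polynomial
  \begin{equation*}
    F(z)=\bigl\langle\Omega,e^{\sum_xz_xa_x}\psi\bigr\rangle
    =1+\sum_xz_x\langle\Omega,a_x\psi\rangle+\tfrac12z^Tcz+O(|z|^3)
  \end{equation*}
  satisfies $|F(z)|^2\le e^{|z|^2}$. Comparing terms of first order at $z=0$ shows
  that the linear term vanishes. The terms of second order then give
  $\re z^Tcz\le|z|^2$, and multiplying $z$ by a phase gives $|z^Tcz|\le|z|^2$.
  Since $c$ is symmetric, for unit vectors $z,w$ we get
  \begin{equation*}
    |z^Tcw|\le\tfrac14\bigl(|z+w|^2+|z-w|^2\bigr)=1 . \qedhere
  \end{equation*}
\end{proof}

For $x\ne y$ define the real $3\times3$ matrix
$\Gamma_{xy}=\re(c_{xy}\,m_x\otimes m_y)$. In the bases $(f^i_x)$ and $(f^j_y)$ it
is
\begin{equation}\label{eq:Gamma}
  \Gamma_{xy}=\frac12
  \begin{pmatrix}
    \re c_{xy}&\im c_{xy}&0\\ \im c_{xy}&-\re c_{xy}&0\\ 0&0&0
  \end{pmatrix}.
\end{equation}

\begin{proposition}[Energy formula]\label{pro:energy}
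  If $H\psi=E\psi$, then
  \begin{equation}\label{eq:energy}
    E=\En(u)+J\sum_{x<y}\langle M_{xy},\Gamma_{xy}\rangle .
  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{eq:S} and Lemma \ref{lem:overlap}, for $x\ne y$,
  \begin{equation*}
    \langle\Omega,S_x\psi\rangle=Ju_x,\qquad
    \langle\Omega,S_x\otimes S_y\,\psi\rangle
    =J^2u_x\otimes u_y+Jc_{xy}\,m_x\otimes m_y .
  \end{equation*}
  Insert this in $E=\re\langle\Omega,H\psi\rangle$.
\end{proof}

The real symmetric matrix
\begin{equation}\label{eq:cov}
  \frac12\begin{pmatrix}1+\re c&\im c\\ \im c&1-\re c\end{pmatrix}
\end{equation}
has the quadratic form $\frac12(|z|^2+\re z^Tcz)$ at
$(p,q)\in\R^\Lambda\oplus\R^\Lambda$, where $z=p-iq$. By Lemma \ref{lem:overlap}
it lies between $0$ and $1$. It is therefore the covariance of a centred Gaussian
field $(\xi_x,\eta_x)_{x\in\Lambda}$. The right hand side of \eqref{eq:energy} is
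the mean of $\En$ at the vectors $u_x+J^{-1/2}(\xi_xf^1_x+\eta_xf^2_x)$, whose
mean square length is exactly $1+1/J$. These vectors are unbounded, however, so
Lemma \ref{lem:scale} does not apply to them.

\section{From Gaussian fluctuations to classical spins}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
  For every $J$, every finite set $\Lambda$ and every Hamiltonian \eqref{eq:H},
  \begin{equation*}
    \Bigl(1+\frac1J+\frac4{3J^2}\Bigr)\Ecl\le E_0\le\Ecl .
  \end{equation*}
  Consequently,
  \begin{equation*}
    J(J+1)\le J^2\kappa_J\le J(J+1)+\tfrac43<(J+1)^2 .
  \end{equation*}
\end{theorem}

We first replace the Gaussian vectors by bounded ones, and then prove the
theorem.

\begin{lemma}\label{lem:round}
  Let $u$ and $\Gamma$ be as in Section \ref{sec:waves}, and let $0<s\le1$. There
  are random vectors $v_x\in\R^3$ with $|v_x|^2\le e^s$ and $\Ex v_x=u_x$, such
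  that for $x\ne y$
  \begin{equation*}
    \Ex\,v_x\otimes v_y=u_x\otimes u_y+s\Gamma_{xy}+N_{xy},
    \qquad \sum_{y\ne x}\|N_{xy}\|_1\le\tfrac{13}{32}s^2 .
  \end{equation*}
\end{lemma}

\begin{proof}
  We use $\theta_x=\sqrt s\,\xi_x$ and $\phi_x=\sqrt s\,\eta_x$ as latitude and
  longitude. Since $c_{xx}$ is real, $\theta_x$ and $\phi_x$ are independent, and
  $\Var\theta_x+\Var\phi_x=s$. Define $v_x=\sum_iv^i_xf^i_x$ by
  \begin{equation*}
    v^1_x=e^{\frac12\Var\theta_x}\sin\theta_x,\quad
    v^2_x=e^{s/2}\cos\theta_x\sin\phi_x,\quad
    v^3_x=e^{s/2}\cos\theta_x\cos\phi_x .
  \end{equation*}
  Then $|v_x|^2\le e^s$ and $\Ex v_x=u_x$.

  To compute the correlations, put
  \begin{equation*}
    W_x(a,b)=\exp\bigl(ia\theta_x+ib\phi_x
    +\tfrac12a^2\Var\theta_x+\tfrac12b^2\Var\phi_x\bigr).
  \end{equation*}
  The components $v^1_x$, $v^2_x$, $v^3_x$ are the averages over $a,b\in\{\pm1\}$
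  of $-iaW_x(a,0)$, $-ibW_x(a,b)$ and $W_x(a,b)$, respectively. Fix $x\ne y$ and
  write $\frac12sc_{xy}=P+iQ$ with $P,Q$ real. By \eqref{eq:cov},
  \begin{equation*}
    \Ex\,W_x(a,b)W_y(a',b')=\exp\bigl(-(aa'-bb')P-(ab'+ba')Q\bigr).
  \end{equation*}
  When all four arguments are signs, the exponent is $-2ab'Q$ if $aa'=bb'$, and
  $2bb'P$ otherwise. Averaging over the signs gives
  \begin{align*}
    \Ex\,v^1_xv^1_y&=\sinh P, &
    \Ex\,v^1_xv^2_y&=\Ex\,v^2_xv^1_y=\cosh P\sinh Q,\\
    \Ex\,v^2_xv^2_y&=-\tfrac12\sinh2P, &
    \Ex\,v^3_xv^3_y&=1+\sinh^2P+\sinh^2Q .
  \end{align*}
  The remaining entries vanish by the symmetry
  $(\theta,\phi)\mapsto(-\theta,-\phi)$. By \eqref{eq:Gamma}, $N_{xy}$ is thus
  the direct sum of the number $\sinh^2P+\sinh^2Q$ and the block
  \begin{equation*}
    \begin{pmatrix}
      \sinh P-P&\cosh P\sinh Q-Q\\ \cosh P\sinh Q-Q&P-\frac12\sinh2P
    \end{pmatrix}.
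  \end{equation*}
  This block has nonpositive determinant. Its trace norm is therefore the
  difference of its eigenvalues, which is $(A^2+B^2)^{1/2}$ with
  \begin{equation*}
    A=\sinh P+\tfrac12\sinh2P-2P,\qquad B=2(\cosh P\sinh Q-Q).
  \end{equation*}

  Let $r=(P^2+Q^2)^{1/2}=\frac12s|c_{xy}|\le\frac12$. We use
  $\cosh P\le e^{P^2/2}$ and $|\sinh Q|\le|Q|e^{Q^2/2}$, and bound power series
  with positive coefficients by their values at $\frac12$. This gives
  \begin{gather*}
    |A|\le8\bigl(\sinh\tfrac12+\tfrac12\sinh1-1\bigr)|P|^3\le0.87\,r^2|P|,\\
    |B|\le2\bigl(e^{r^2/2}-1\bigr)|Q|\le8\bigl(e^{1/8}-1\bigr)r^2|Q|
    \le1.07\,r^2|Q|,\\
    \sinh^2P+\sinh^2Q\le\bigl(2\sinh\tfrac12\bigr)^2r^2\le1.09\,r^2 .
  \end{gather*}
  Hence
  \begin{equation*}
    \|N_{xy}\|_1\le1.07\,r^3+1.09\,r^2\le\tfrac{13}8r^2
    =\tfrac{13}{32}s^2|c_{xy}|^2 .
  \end{equation*}
  It remains to sum over $y$, using Lemma \ref{lem:overlap}.
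\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $\psi$ be a ground state of $H$. Suppose first that $J\ge1$, and apply
  Lemma \ref{lem:round} with $s=1/J$. By Proposition \ref{pro:energy},
  \begin{equation}\label{eq:exact}
    E_0=\Ex\,\En(v)-J^2\sum_{x<y}\langle M_{xy},N_{xy}\rangle .
  \end{equation}
  Lemmas \ref{lem:scale} and \ref{lem:matching} give
  $E_0\ge(e^s+\frac{39}{64}s^2)\Ecl$. For $s\le1$ we have
  \begin{equation*}
    e^s+\tfrac{39}{64}s^2\le1+s+\bigl(e-2+\tfrac{39}{64}\bigr)s^2
    \le1+s+\tfrac43s^2 .
  \end{equation*}
  Since $\Ecl\le0$, this is the claimed bound.

  For $J=\frac12$, apply the lemma with $s=1$, and then multiply $v^1_x$ and
  $v^2_x$ by $\sqrt2$. The coefficient of $\Gamma_{xy}$ becomes $2=1/J$, so
  \eqref{eq:exact} holds for the new $v$ and $N$. The bounds on $|v_x|^2$ and on
  $\|N_{xy}\|_1$ are at most doubled. Hence
  $E_0\ge\frac{20}3\Ecl\ge\frac{25}3\Ecl$, as required.

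  The last statement follows from \eqref{eq:dimer} and $\frac43<J+1$.
\end{proof}

By duality, the theorem is also a statement about the correlations in arbitrary
states.

\begin{corollary}[Correlations]\label{cor:corr}
  Let $\kappa=1+1/J+4/(3J^2)$. For every state $\omega$ there is a mixture
  $\omega'$ of coherent product states such that, for all $i,j$ and $x\ne y$,
  \begin{equation*}
    \omega(S^i_x)=\kappa\,\omega'(S^i_x),\qquad
    \omega(S^i_xS^j_y)=\kappa\,\omega'(S^i_xS^j_y).
  \end{equation*}
\end{corollary}

\begin{proof}
  The arrays of these expectations in mixtures of coherent product states form a
  compact convex set. Suppose that the array of $\omega$, divided by $\kappa$,
  lies outside it. A separating linear functional is a Hamiltonian \eqref{eq:H}
  with $\omega(H)<\kappa\Ecl$, contrary to Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
  If any state is mixed with a fraction $1-1/\kappa$ of the tracial state, then by
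  Corollary \ref{cor:corr} these expectations can no longer reveal entanglement.
  For the two-site singlet they do reveal it at every fraction below $1/(J+1)$.
  The optimal noise tolerance of such entanglement tests is thus
  $1/J+O(J^{-2})$, whatever the number of spins.
\end{remark}

\begin{remark}
  Theorem \ref{thm:main} determines $J^2\kappa_J$ only up to the additive
  constant $\frac43$, which we have not tried to optimize for small $J$. We do not
  know whether $\kappa_J=1+1/J$ exactly. Also, Lieb's inequality holds at all
  temperatures, whereas our argument concerns only the ground state energy.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{The optimal product state ratio for spin-$J$ Quantum Max-Cut}
\label{sec:qmc}

Given weights $w_{xy}\ge0$, the spin-$J$ Quantum Max-Cut problem \cite{bp} asks
for the largest eigenvalue $L(w)$ of
\begin{equation*}
  \frac12\sum_{x<y}w_{xy}\Bigl(1-\frac{S_x\cdot S_y}{J^2}\Bigr).
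\end{equation*}
As in Section \ref{sec:setup}, the largest expectation in a product state is
\begin{equation*}
  L_{\mathrm{prod}}(w)=\max_{|u_x|=1}\frac12\sum_{x<y}w_{xy}(1-u_x\cdot u_y).
\end{equation*}
Here the closest coherent state is already good enough, and the result is exact.

\begin{theorem}\label{thm:qmc}
  For every $J$ and all weights $w_{xy}\ge0$,
  \begin{equation*}
    L_{\mathrm{prod}}(w)\ge\frac{2J}{2J+1}\,L(w),
  \end{equation*}
  with equality for a single edge.
\end{theorem}

\begin{proof}
  Proposition \ref{pro:energy}, applied to an eigenvector for $L(w)$, gives
  \begin{equation*}
    L(w)=\frac12\sum_{x<y}w_{xy}\Bigl(1-u_x\cdot u_y
    -\frac1J\re(c_{xy}\,m_x\cdot m_y)\Bigr).
  \end{equation*}
  The modulus of $m_x\cdot m_y$ does not change when the bases are rotated about
  $u_x$ and $u_y$. To compute it we may take $f^2_x=f^2_y$ orthogonal to both
  $u_x$ and $u_y$. Then $f^1_x\cdot f^1_y=u_x\cdot u_y$, and so
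  \begin{equation*}
    |m_x\cdot m_y|=\tfrac12(1-u_x\cdot u_y).
  \end{equation*}
  Since $|c_{xy}|\le1$, we obtain
  \begin{equation*}
    L(w)\le\Bigl(1+\frac1{2J}\Bigr)\frac12\sum_{x<y}w_{xy}(1-u_x\cdot u_y)
    \le\frac{2J+1}{2J}\,L_{\mathrm{prod}}(w).
  \end{equation*}
  For one edge of unit weight, $L=1+1/(2J)$ and $L_{\mathrm{prod}}=1$, as noted
  in \cite{bp}.
\end{proof}

\subsection{Spins in representations of compact Lie groups}\label{sec:groups}

Let $G$ be a compact connected Lie group with simple Lie algebra $\g$. Give
$\p=i\g$ an invariant inner product $(\cdot,\cdot)$, extended bilinearly to the
complexification, and an orthonormal basis $(T_i)$. Fix a Cartan subalgebra
$\mathfrak t$ and a system of positive roots, and regard weights as elements of
$i\mathfrak t\subset\p$. For a nonzero dominant weight $\lambda$ of $G$, put
\begin{equation*}
  \Delta=\{\text{roots }\alpha:(\alpha,\lambda)>0\},\qquad
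  \rho_\lambda=\frac12\sum_{\alpha\in\Delta}\alpha .
\end{equation*}
At each site we place the irreducible representation $\pi$ with highest weight
$k\lambda$, where $k\ge1$ is an integer, and we set $S_x=\sum_i\pi_x(T_i)T_i$. For
real linear maps $M_{xy}$ of $\p$, let
\begin{equation*}
  H=\sum_{x<y}(S_x,M_{xy}S_y),\qquad \mathcal Q(v)=\sum_{x<y}(v_x,M_{xy}v_y).
\end{equation*}
Let $\Ecl(\mu)$ be the minimum of $\mathcal Q$ with all $v_x$ in the orbit
$\Ad(G)\mu$. The minimum over the convex hull $K(\mu)$ of the orbit is the same.
It is nonpositive, because $0\in K(\mu)$.

Coherent vectors, that is, $G$-translates of a normalized highest weight vector,
give $E_0\le\Ecl(k\lambda)$. For a fundamental weight $\lambda$, Simon's lower
bound \cite{simon} is $E_0\ge\Ecl(k\lambda+2\rho_\lambda)$.

\begin{theorem}\label{thm:groups}
  There is a constant $C$, depending only on $G$ and $\lambda$, such that for all
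  $k$, $\Lambda$ and $M$,
  \begin{equation*}
    E_0\ge\Bigl(1+\frac C{k^2}\Bigr)\Ecl(k\lambda+\rho_\lambda).
  \end{equation*}
  There is a two-site Hamiltonian for which
  $E_0=\Ecl(k\lambda+\rho_\lambda)+|\rho_\lambda|^2$ and
  $\Ecl(\mu)=-|\mu|^2$ for all $\mu$.
\end{theorem}

For $SU(2)$ with $k\lambda$ of length $J$, the vector $k\lambda+\rho_\lambda$ has
length $J+\frac12$.

\begin{proof}
  Put $s=1/k$. Constants $C$ may change from line to line, and depend only on $G$
  and $\lambda$.

  \emph{The energy formula.} Choose root vectors with $E_{-\alpha}=E_\alpha^*$ and
  $(E_\alpha,E_{-\alpha})=1$, so that $[E_\alpha,E_{-\alpha}]=\alpha$. For
  $\alpha\in\Delta$ put
  \begin{equation*}
    \ell_\alpha=(\alpha,\lambda)^{1/2},\qquad
    a_{x\alpha}=\frac{\pi_x(E_\alpha)}{\sqrt k\,\ell_\alpha},\qquad
    m_\alpha=\ell_\alpha E_{-\alpha}.
  \end{equation*}
  Let $\psi$ be a ground state. After applying an element of $G^\Lambda$, which
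  changes neither $E_0$ nor $\Ecl(\mu)$, we may assume that the product $\Omega$ of
  highest weight vectors has maximal overlap with $\psi$ among coherent products.
  We normalize $\langle\Omega,\psi\rangle=1$.

  The vectors $a_{x\alpha}^*\Omega$ are orthonormal. The vector
  $\exp(\sum\bar z_{x\alpha}a_{x\alpha}^*)\Omega$ has squared norm
  $1+|z|^2+O(|z|^3)$, and by the Iwasawa decomposition it is a multiple of a
  coherent product. The proof of Lemma \ref{lem:overlap} therefore shows that
  $\langle\Omega,a_{x\alpha}\psi\rangle=0$, and that the symmetric matrix
  \begin{equation*}
    c_{x\alpha,y\beta}=\tfrac12\bigl\langle\Omega,
    (a_{x\alpha}a_{y\beta}+a_{y\beta}a_{x\alpha})\psi\bigr\rangle
  \end{equation*}
  is a contraction. Acting to the left on $\Omega$, the operator $S_x$ equals
  $k\lambda+\sqrt k\sum_{\alpha\in\Delta}a_{x\alpha}m_\alpha$. As in Proposition
  \ref{pro:energy}, we get
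  \begin{equation}\label{eq:energyG}
    \frac{E_0}{k^2}=\sum_{x<y}\langle M_{xy},\lambda\otimes\lambda
    +s\Gamma_{xy}\rangle,\qquad
    \Gamma_{xy}=\re\sum_{\alpha,\beta\in\Delta}c_{x\alpha,y\beta}\,
    m_\alpha\otimes m_\beta ,
  \end{equation}
  with the real part taken relative to $\p\otimes\p$.

  \emph{Random points on the orbit.} Let $(\xi,\eta)$ be Gaussian with the
  covariance \eqref{eq:cov} for this $c$, and let $\zeta=(\xi+i\eta)/\sqrt2$. Then
  $\Ex\,\zeta\zeta^*=\frac12$ and $\Ex\,\zeta\zeta^T=\frac12c$. Define
  \begin{align*}
    A_x&=\sum_{\alpha\in\Delta}\ell_\alpha^{-1}
    \bigl(\zeta_{x\alpha}E_{-\alpha}-\bar\zeta_{x\alpha}E_\alpha\bigr)\in\g,\\
    Y_x&=[A_x,\lambda]=\sum_{\alpha\in\Delta}\ell_\alpha
    \bigl(\zeta_{x\alpha}E_{-\alpha}+\bar\zeta_{x\alpha}E_\alpha\bigr)\in\p .
  \end{align*}
  Then $\Ex\,Y_x\otimes Y_y=\Gamma_{xy}$ for $x\ne y$. In $\frac12\Ex[A_x,Y_x]$,
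  the terms containing $\zeta_{x\alpha}\bar\zeta_{x\beta}$ add up to
  $-\rho_\lambda$. The other terms add up to an element of $\p$ in the span of the
  $E_{\pm\gamma}$, $\gamma\in\Delta$, and such elements belong to $[\g,\lambda]$.
  So there are nonrandom $B_x\in\g$ of norm at most $C$ such that
  \begin{equation*}
    Z_x=\rho_\lambda-[B_x,\lambda]+\tfrac12[A_x,Y_x]
  \end{equation*}
  has mean zero. For $|\varepsilon|\le1$, Taylor's formula gives
  \begin{align*}
    F_x(\varepsilon)&:=e^{\ad(\varepsilon A_x-\varepsilon^2B_x)}
    (\lambda+\varepsilon^2\rho_\lambda)\\
    &=\lambda+\varepsilon Y_x+\varepsilon^2Z_x+\varepsilon^3R_x(\varepsilon).
  \end{align*}
  The exponent is a skew-symmetric map. Hence each derivative of $F_x$ in
  $\varepsilon$ and $\zeta_x$ is bounded by a fixed polynomial in $|\zeta_x|$, and
  so are $R_x$ and its gradient in $\zeta_x$. By the symmetry $\zeta\mapsto-\zeta$,
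  the function $\Ex F_x(\varepsilon)$ is even. Thus
  $|\Ex F_x(\varepsilon)-\lambda|\le C\varepsilon^4$.

  Take $\varepsilon=\sqrt s$ and $K=K(\lambda+s\rho_\lambda)$. The set $K$
  contains a ball of radius $1/C$ about $0$. Indeed, the adjoint representation is
  irreducible and nontrivial, so $\max_{g}(\Ad(g)\mu,\nu)$ is a positive
  continuous function of unit vectors $\mu,\nu$; and
  $|\lambda+s\rho_\lambda|\ge|\lambda|$. It follows that
  \begin{equation*}
    v_x:=F_x-\Ex F_x+\lambda\in(1+Cs^2)K ,
  \end{equation*}
  and hence
  \begin{equation}\label{eq:mainG}
    \Ex\,\mathcal Q(v)\ge(1+Cs^2)\,\Ecl(\lambda+s\rho_\lambda).
  \end{equation}

  \emph{The remainder.} The covariance of $\zeta$, as a real random vector, is at
  most $1$. For $\p$-valued functions $\Phi_x$ of $\zeta_x$ and vectors
  $b_x\in\p$, the Gaussian Poincar\'e inequality therefore gives
  \begin{equation*}
    \Var\sum_x(b_x,\Phi_x)\le\sum_x|b_x|^2\,\Ex|\nabla\Phi_x|^2 .
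  \end{equation*}
  So the covariance matrices of $Y$, $Z$ and $R$ on $\p^\Lambda$ have operator
  norm at most $C$. By the Cauchy--Schwarz inequality the same holds for their
  cross-covariances, and that of $Y$ and $Z$ vanishes by parity. Consequently, for
  $x\ne y$,
  \begin{equation}\label{eq:NG}
    \Ex\,v_x\otimes v_y=\lambda\otimes\lambda+s\Gamma_{xy}+N_{xy},
  \end{equation}
  where the symmetric matrix $N$, with blocks $N_{xx}=0$, satisfies
  $\|N\|\le Cs^2$. Here we used that deleting the diagonal blocks of a matrix at
  most doubles its norm.

  We cancel $N$ by Krivine's device \cite{krivine}. Suppose $N\ne0$ and let
  $\delta=2\|N\|$. The operator norm is submultiplicative for entrywise products,
  so the matrix with entries $\sin(-N_{ij}/\delta)$ has norm at most
  $\sinh\frac12<1$. Adding the identity to it gives the covariance of a centred
  Gaussian vector with unit variances. The signs $\sigma_i$ of its coordinates
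  satisfy, for $i\ne j$,
  \begin{equation*}
    \Ex\,\sigma_i\sigma_j=\frac2\pi\arcsin\sin\Bigl(-\frac{N_{ij}}\delta\Bigr)
    =-\frac{2N_{ij}}{\pi\delta}.
  \end{equation*}
  They form vectors $\sigma_x\in\p$ of length $(\dim G)^{1/2}$, which lie in $CK$.
  Therefore
  \begin{equation}\label{eq:remG}
    -\sum_{x<y}\langle M_{xy},N_{xy}\rangle
    =\frac{\pi\delta}2\,\Ex\,\mathcal Q(\sigma)
    \ge Cs^2\,\Ecl(\lambda+s\rho_\lambda).
  \end{equation}
  This inequality is trivial if $N=0$. By \eqref{eq:energyG} and \eqref{eq:NG},
  the left hand sides of \eqref{eq:mainG} and \eqref{eq:remG} add up to $E_0/k^2$.
  Since $k^2\Ecl(\lambda+s\rho_\lambda)=\Ecl(k\lambda+\rho_\lambda)$, the bound
  follows.

  \emph{Sharpness.} Take two sites, and let $M_{12}$ be the Chevalley involution,
  an automorphism that acts as $-1$ on $\mathfrak t$. It is orthogonal, and every
  orbit meets $i\mathfrak t$, so $\Ecl(\mu)=-|\mu|^2$. It also turns $\pi$ into its
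  dual. Thus $H$ is half the Casimir operator of $\pi\otimes\pi^*$ minus the
  Casimir eigenvalue of $\pi$, and its minimum is attained at the invariant
  vector. With $\rho$ the half-sum of all positive roots, this gives
  $E_0=-(k\lambda,k\lambda+2\rho)$. Since
  $(\lambda,\rho)=(\lambda,\rho_\lambda)$, we conclude that
  $E_0=-|k\lambda+\rho_\lambda|^2+|\rho_\lambda|^2$.
\end{proof}

\appendix

\section{Proofs for Section \ref{sec:setup}}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
  Write $\En=\En_2+\En_1$ for the quadratic and linear parts. From
  $\En(\pm v/R)\ge\Ecl$ we get $\En_2(v)\pm R\,\En_1(v)\ge R^2\Ecl$. As $R\ge1$,
  the number $\En(v)$ is a convex combination of the two left hand sides.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:matching}]
  We may assume $\delta>0$. By Edmonds' theorem \cite{edmonds}, numbers
  $p_{xy}\ge0$ indexed by unordered pairs are the inclusion probabilities of a
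  random matching of $\Lambda$ if $\sum_yp_{xy}\le1$ for every $x$, and
  $\sum_{\{x,y\}\subset U}p_{xy}\le(|U|-1)/2$ for every set $U$ of odd size
  $|U|\ge3$. Take $p_{xy}=2\|N_{xy}\|_1/(3\delta)$. The first sum is then at most
  $\frac23$, and the second is at most $|U|/3\le(|U|-1)/2$.

  Draw such a matching, and set $v_x=0$ at unmatched sites. For a matched pair
  $x<y$, take a singular value decomposition $N_{xy}=\sum_it_i\,g_i\otimes g_i'$.
  Choose $i$ with probability $t_i/\|N_{xy}\|_1$ and a uniform sign $\sigma$,
  independently for each pair, and set $v_x=\sigma g_i$ and $v_y=-\sigma g_i'$.
  Then $|v_x|\le1$ and $\Ex v_x=0$. Given the matching, sites that are not matched
  to each other are uncorrelated, so
  $\Ex\,v_x\otimes v_y=-2N_{xy}/(3\delta)$ for all $x<y$. Hence
  \begin{equation*}
    \Ecl\le\Ex\,\En(v)
    =-\frac{2J^2}{3\delta}\sum_{x<y}\langle M_{xy},N_{xy}\rangle . \qedhere
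  \end{equation*}
\end{proof}

\end{document}
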